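\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{conj}[prop]{Conjecture}
\newtheorem{open}{Open Problem}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}
\newtheorem{example}[prop]{Example}

\newcommand{\PT}{\mathcal{P}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pt}{pt}
\DeclareMathOperator{\ppt}{ppt}
\DeclareMathOperator{\pg}{pg}

\begin{document}

\title[Counting pseudo-triangulations]{Counting pseudo-triangulations by their pointed vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It has been conjectured since 2001 that every planar point set has at least as many pointed pseudo-triangulations as triangulations. We prove a partial result that holds for every point set in general position. If there are $i$ interior points and $k\le 2i/3$, then there are at least $(3/2)^k\binom{2i/3}{k}$ times as many pseudo-triangulations with exactly $k$ pointed interior vertices as there are triangulations. The conjecture concerns $k=i$, and we do not settle it. We deduce that there are at least $1.84^i$ pseudo-triangulations per triangulation, and that a random triangulation has on average at least $i$ interior edges that cannot be flipped. The proofs rest on an exact identity for angles.
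\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Randall, Rote, Santos and Snoeyink found an inequality between two counts attached to a planar point set. Let $A$ be a set of $n\geq3$ points, no three of them collinear. Let $I$ be the set of points of $A$ interior to its convex hull, and put $i=|I|$. Write $\tr(A)$, $\pt(A)$ and $\ppt(A)$ for the numbers of triangulations, pseudo-triangulations and pointed pseudo-triangulations of $A$. These objects are defined in Section~\ref{s:background}.

\begin{thm}[Randall, Rote, Santos and Snoeyink \cite{RRSS}]\label{t:rrss}
For every $A$, one has $\ppt(A)\le 3^i\tr(A)$.
\end{thm}

For example, a convex quadrilateral with one interior point has $3$ triangulations and $8$ pointed pseudo-triangulations. A bound in the other direction was proposed in 2001 and is Problem~40 of The Open Problems Project \cite{TOPP}.

\begin{conj}[Br\"onnimann, Kettner, Pocchiola and Snoeyink \cite{BKPS}]\label{c:bkps}
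For every $A$, one has $\ppt(A)\ge\tr(A)$.
\end{conj}

Aichholzer, Orden, Santos and Speckmann \cite{AOSS} proposed to pass from one side to the other one vertex at a time. For $W\subseteq I$, let $\pt_W(A)$ count the pseudo-triangulations whose set of pointed interior vertices is exactly $W$. Thus $\pt_\varnothing(A)=\tr(A)$ and $\pt_I(A)=\ppt(A)$. They conjectured that
\begin{equation}\label{e:monotone}
\pt_{W\cup\{v\}}(A)\ge\pt_W(A)\qquad\text{for }v\in I\setminus W,
\end{equation}
and verified this for special families, including the double circle and the double chain. The case $i=1$ is in \cite{RRSS}. Inequality~\eqref{e:monotone} would imply both Conjecture~\ref{c:bkps} and $\pt(A)\ge2^i\tr(A)$. For bounds on the extreme values of these counts, see \cite{AAKS,BSS,SS}.

Summing \eqref{e:monotone} over $v$ would give a factor $i-|W|$ on the right. In this paper we prove the summed inequality for all point sets, with $|W|$ replaced by $\frac32|W|$.

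\begin{thm}\label{t:main}
For every $A$ and every $W\subseteq I$,
\begin{equation}\label{e:main}
\sum_{v\in I\setminus W}\pt_{W\cup\{v\}}(A)\ \ge\ \Bigl(i-\tfrac32|W|\Bigr)\pt_W(A).
\end{equation}
\end{thm}

In particular, for $W=\varnothing$, inequality \eqref{e:monotone} holds on average over $v$ with no loss. The theorem says nothing once $|W|\ge2i/3$, so \emph{it falls short of Conjecture~\ref{c:bkps}}. Below that threshold it can be iterated. Let $F_k(A)=\sum_{|W|=k}\pt_W(A)$, and for real $a$ write $\binom ak=a(a-1)\cdots(a-k+1)/k!$.

\begin{thm}\label{t:levels}
For every $A$ and every integer $0\le k\le\lceil2i/3\rceil$,
\begin{equation}\label{e:levels}
F_k(A)\ \ge\ \Bigl(\frac32\Bigr)^{k}\binom{2i/3}{k}\tr(A).
\end{equation}
Consequently
\begin{equation}\label{e:total}
\pt(A)\ \ge\ (5/2)^{2i/3}\,\tr(A)\ \ge\ 1.84^{\,i}\,\tr(A).
\end{equation}
\end{thm}

The best earlier bound of the form \eqref{e:total} that we know comes from vertices of degree $3$. When the convex hull is a triangle, Sharir and Sheffer \cite{SS} showed that a random triangulation has on average at least $i/30$ interior vertices of degree $3$. Deleting at most one edge at each of them gives the base $4^{1/30}<1.05$. No base larger than $5/2$ is possible, since the double chain has $8^n$ triangulations and $20^n$ pseudo-triangulations up to polynomial factors \cite{AOSS}.

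The case $W=\varnothing$ of Theorem~\ref{t:main} can be stated in terms of triangulations alone. An interior edge of a triangulation is \emph{flippable} if its two triangles form a convex quadrilateral.

\begin{cor}\label{c:flippable}
In a uniformly random triangulation of $A$, the expected number of interior edges that are not flippable is at least $i$. Equivalently, the flip graph of triangulations of $A$ has average degree at most $n+i-3$.
\end{cor}

There is no such bound for a single triangulation. In a slightly perturbed hexagonal patch of the triangular lattice, every interior edge is flippable.

The argument runs as follows. We give each interior edge of a pseudo-triangulation a real charge, computed from the angles of its two faces. Only angles at non-pointed vertices are counted. The total charge is then at least $i-\frac32|W|$. Each interior edge can be either exchanged for another edge or deleted. An exchange negates the charge, so these edges cancel when we sum over all pseudo-triangulations. A deletion makes one more vertex pointed, and the deleted edge has charge less than $1$.

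The flips that we use are due to Pocchiola and Vegter \cite{PV}, Aichholzer, Aurenhammer, Krasser and Brass \cite{AAKB}, and Orden and Santos \cite{OS}. Moving charge between different triangulations of one point set is an idea of Sharir and Welzl \cite{SW}, whose charges depend on vertex degrees. For a convex quadrilateral with four non-pointed vertices, our charge is the quantity whose sign gives Lawson's test for a locally Delaunay edge \cite{Lawson}.

Section~\ref{s:background} collects the facts about pseudo-triangulations and flips that we need. In Section~\ref{s:identity} we define the charges and prove an exact identity. Theorems~\ref{t:main} and~\ref{t:levels} are deduced from it in Section~\ref{s:proofs}. Section~\ref{s:random} proves Corollary~\ref{c:flippable} and applies it to counting plane graphs. Section~\ref{s:future} describes what remains to be done.

\section{Background}\label{s:background}

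\subsection{Pseudo-triangulations}
Our terminology follows the survey \cite{RSS}. A \emph{plane graph} on $A$ is a set of non-crossing segments with endpoints in $A$. An \emph{angle} is a sector between two consecutive edges at a vertex, and $|c|$ denotes the size of the angle $c$. An angle is a \emph{corner} if $|c|<\pi$, and is \emph{reflex} if $|c|>\pi$. No angle equals $\pi$, because no three points are collinear.

A \emph{pseudo-triangle} is a simple polygon with exactly three corners. The corners divide its boundary into three paths, called \emph{sides}. Each side has two \emph{end corners} and one \emph{opposite corner}. The corner opposite an edge, or opposite a reflex vertex, is the corner opposite the side that contains it. A side with $r$ reflex vertices has $r+1$ edges.

A \emph{pseudo-triangulation} of $A$ is a connected plane graph with vertex set $A$ that contains the edges of the convex hull and whose bounded faces are pseudo-triangles. From now on, ``face'' means bounded face. The edges of the convex hull are \emph{hull edges}, and the others are \emph{interior edges}.

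A vertex is \emph{pointed} if it has a reflex angle. The vertices of the convex hull are always pointed, because of their outer angles, and all their angles in faces are corners. Each pointed interior vertex is a reflex vertex of exactly one face. A pseudo-triangulation is \emph{pointed} if all of its vertices are.

Let $\PT_W$ be the set of pseudo-triangulations of $A$ whose set of pointed interior vertices is $W$. The faces of a member of $\PT_\varnothing$ have no reflex angles, so $\PT_\varnothing$ is the set of triangulations of $A$.

\subsection{Flips}
Deleting an interior edge merges two faces. The merged face may be degenerate, for instance by having a dangling edge. Its angles are always counted along its boundary walk.

The following standard proposition describes the flips of a pseudo-triangulation; see \cite{AAKB,OS} and the account in \cite{RSS}.

\begin{prop}\label{p:flips}
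Let $e$ be an interior edge of $T\in\PT_W$, lying between faces $\Delta_1$ and $\Delta_2$. Let $o_j$ be the corner of $\Delta_j$ opposite $e$, and let $Q$ be the merged face of $T-e$. Exactly one of the following holds.
\begin{enumerate}
\item The graphs $T$ and $T-e$ have the same pointed vertices. The face $Q$ has exactly four corners, namely $o_1,o_2$ and two others $o_1',o_2'$. There is a unique segment $e'\ne e$ such that $T'=T-e+e'$ is a pseudo-triangulation. Moreover $T'\in\PT_W$, and the corners opposite $e'$ in its two faces are $o_1'$ and $o_2'$.
\item Exactly one endpoint $b$ of $e$ is pointed in $T-e$ but not in $T$. The face $Q$ is a pseudo-triangle, so $T-e\in\PT_{W\cup\{b\}}$. The end corners of the side of $Q$ containing $b$ are $o_1$ and $o_2$.
\end{enumerate}
Conversely, if $b\in I\setminus W$ and $S\in\PT_{W\cup\{b\}}$, then there is exactly one segment $e$ such that $S+e\in\PT_W$.
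\end{prop}

In case (1), the new edge lies on the shortest path in $Q$ from $o_1$ to $o_2$. In the converse, $e$ is the first edge of the shortest path from $b$ to its opposite corner. We call $e$ \emph{exchangeable} in case (1) and \emph{deletable} in case (2).

\begin{remark}\label{r:maps}
Proposition~\ref{p:flips} supplies two maps. First, $(T,e)\mapsto(T',e')$ is an involution on the pairs with $T\in\PT_W$ and $e$ exchangeable. Second, $(T,e)\mapsto(T-e,b)$ is a bijection from the pairs with $T\in\PT_W$ and $e$ deletable to the pairs $(S,b)$ with $b\in I\setminus W$ and $S\in\PT_{W\cup\{b\}}$.
\end{remark}

\section{The angle identity}\label{s:identity}

In this section we prove an identity that relates $\PT_W$ to the sets $\PT_{W\cup\{b\}}$. We begin with the quantities that appear in it.

\begin{defn}\label{d:weight}
The \emph{weight} of an angle $c$ is
\[
\omega(c):=\begin{cases}
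|c|/2\pi&\text{if the vertex of $c$ is not pointed},\\
0&\text{if it is pointed}.
\end{cases}
\]
The weight $\omega(\Delta)$ of a face is the sum of the weights of its angles.

Let $b$ be a pointed interior vertex of a pseudo-triangulation $T$. In the face where $b$ is reflex, let $x$ be the corner opposite $b$, and let $p,q$ be the other two corners. Let $\theta_T(b)$ be the size of the reflex angle at $b$ divided by $2\pi$, and put
\[
\psi_T(b):=\omega(x)-\omega(p)-\omega(q).
\]
Finally, let $H(T)$ be the sum, over all hull edges $e$, of the weight of the corner opposite $e$ in the face containing $e$.
\end{defn}

\begin{thm}[Angle Identity]\label{t:identity}
For every $W\subseteq I$,
\begin{equation}\label{e:identity}
\begin{split}
\sum_{b\in I\setminus W}\ \sum_{S\in\PT_{W\cup\{b\}}}&\bigl(\theta_S(b)+\psi_S(b)\bigr)\\
&=\sum_{T\in\PT_W}\Bigl(i-|W|+H(T)-\sum_{b\in W}\psi_T(b)\Bigr).
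\end{split}
\end{equation}
\end{thm}

\begin{example}
Let $A$ be a convex quadrilateral with one interior point $v$, and let $W=\varnothing$. Let $a_1,a_2,a_3,a_4$ be the angles subtended at $v$ by the hull edges. Number them cyclically so that $a_1+a_2>\pi$ and $a_4+a_1>\pi$.

In each $S\in\PT_{\{v\}}$ all vertices are pointed, so $\psi_S(v)=0$. We group these eight pseudo-triangulations by the triangulation $T$ that contains them.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|c|c|c|}
\hline
\deg_T(v)&\text{deletable edges}&\sum_{S\subset T}\theta_S(v)&1+H(T)\\
\hline
4&2&(2a_1+a_2+a_4)/2\pi&2\\
3&3&2&1+(a_1+a_2)/2\pi\\
3&3&2&1+(a_4+a_1)/2\pi\\
\hline
\end{array}
\]
The last two columns differ in every row, but they have the same sum.
\end{example}

We will show that both sides of \eqref{e:identity} equal the total of the following charges.

\begin{defn}\label{d:charge}
Let $e$ be an edge of a face $\Delta$ of $T$, and let $o$ be the corner of $\Delta$ opposite $e$. Put
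\[
\chi(e,\Delta):=\omega(\Delta)-2\omega(o).
\]
The \emph{charge} of an interior edge $e$ with faces $\Delta_1,\Delta_2$ is
\[
\chi_T(e):=\chi(e,\Delta_1)+\chi(e,\Delta_2).
\]
\end{defn}

The proof uses three properties of the charge, Lemmas~\ref{l:total} to~\ref{l:delete}. We give the main argument first.

\begin{proof}[Proof of Theorem~\ref{t:identity}]
Let $X$ be the sum of $\chi_T(e)$ over all $T\in\PT_W$ and all interior edges $e$ of $T$. By Lemma~\ref{l:total}, $X$ equals the right side of \eqref{e:identity}.

By Lemma~\ref{l:exchange}, the involution of Remark~\ref{r:maps} negates the charge. Hence the exchangeable edges contribute $0$ to $X$. By Lemma~\ref{l:delete} and the bijection of Remark~\ref{r:maps}, the deletable edges contribute exactly the left side of \eqref{e:identity}.
\end{proof}

\begin{lem}\label{l:total}
For every $T\in\PT_W$,
\[
\sum_{e\text{ interior}}\chi_T(e)=i-|W|+H(T)-\sum_{b\in W}\psi_T(b).
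\]
\end{lem}

\begin{proof}
Let $\Delta$ be a face with corners $c_1,c_2,c_3$. Reflex angles have weight $0$, so $\omega(\Delta)=\omega(c_1)+\omega(c_2)+\omega(c_3)$. Put $s_j=\omega(\Delta)-2\omega(c_j)$. Then $s_1+s_2+s_3=\omega(\Delta)$.

Suppose the side opposite $c_j$ has $r_j$ reflex vertices. Each of its $r_j+1$ edges has $\chi(e,\Delta)=s_j$, and each of its reflex vertices has $\psi_T(b)=-s_j$. Therefore
\[
\sum_{e\in\partial\Delta}\chi(e,\Delta)=\sum_{j=1}^3(r_j+1)s_j
=\omega(\Delta)-\sum_{b\text{ reflex in }\Delta}\psi_T(b).
\]

Now sum over all faces. There are $i-|W|$ non-pointed vertices. They are all interior, so the weights around each of them add up to $1$. Each $b\in W$ is reflex in exactly one face, and there are no other reflex vertices. Writing $\Delta_e$ for the face containing a hull edge $e$, we obtain
\[
\sum_{e\text{ interior}}\chi_T(e)+\sum_{e\text{ hull}}\chi(e,\Delta_e)
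=i-|W|-\sum_{b\in W}\psi_T(b).
\]

The endpoints of a hull edge $e$ are vertices of the convex hull. Their angles in $\Delta_e$ are therefore corners of weight $0$. If $o$ is the third corner, then $\omega(\Delta_e)=\omega(o)$, and so $\chi(e,\Delta_e)=-\omega(o)$. Thus the sum over hull edges is $-H(T)$.
\end{proof}

\begin{lem}\label{l:exchange}
In case (1) of Proposition~\ref{p:flips}, we have $\chi_{T'}(e')=-\chi_T(e)$.
\end{lem}

\begin{proof}
The graphs $T$, $T-e$ and $T'$ have the same pointed vertices, so a given sector has the same weight in all three. Weights add when two sectors at a vertex are merged. Hence $\omega(\Delta_1)+\omega(\Delta_2)=\omega(Q)$.

A reflex angle of $Q$ lies at a pointed vertex of $T-e$ and has weight $0$. So
\[
\omega(Q)=\omega(o_1)+\omega(o_2)+\omega(o_1')+\omega(o_2').
\]
It follows that
\[
\chi_T(e)=\omega(Q)-2\omega(o_1)-2\omega(o_2)
=\omega(o_1')+\omega(o_2')-\omega(o_1)-\omega(o_2).
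\]
The same computation for $e'$ in $T'$ interchanges the primed and unprimed corners.
\end{proof}

\begin{lem}\label{l:delete}
In case (2) of Proposition~\ref{p:flips}, put $S=T-e$. Then
\[
\chi_T(e)=\theta_S(b)+\psi_S(b).
\]
\end{lem}

\begin{proof}
Let $x$ be the corner of $Q$ opposite $b$, so that the corners of $Q$ are $x,o_1,o_2$. We compute $\omega(\Delta_1)+\omega(\Delta_2)$ in $T$, one vertex at a time.

The vertex $b$ is not pointed in $T$. Its angles in $\Delta_1$ and $\Delta_2$ merge to form its reflex angle in $Q$, so they contribute $\theta_S(b)$. Every other vertex is pointed in $T$ if and only if it is pointed in $S$, so it contributes the weight in $S$ of its angle in $Q$. That weight is $0$ unless the angle is a corner. Hence
\[
\omega(\Delta_1)+\omega(\Delta_2)=\theta_S(b)+\omega(x)+\omega(o_1)+\omega(o_2).
\]
Neither $o_1$ nor $o_2$ lies at $b$, so their weights are the same in $T$ and in $S$. Subtracting $2\omega(o_1)+2\omega(o_2)$ gives the lemma.
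\end{proof}

\section{Proofs of the counting inequalities}\label{s:proofs}

To turn the Angle Identity into a statement about cardinalities, we bound the terms on each side.

\begin{lem}\label{l:bounds}
If $b$ is a pointed interior vertex of a pseudo-triangulation $T$, then
\[
\psi_T(b)<\tfrac12\qquad\text{and}\qquad\theta_T(b)+\psi_T(b)<1.
\]
\end{lem}

\begin{proof}
Let $x,p,q$ be as in Definition~\ref{d:weight}. Weights are nonnegative, so $\psi_T(b)\le|x|/2\pi<\frac12$.

Suppose the face in which $b$ is reflex has $r\ge1$ reflex vertices. It is a simple polygon with $r+3$ vertices, so its angles add up to $(r+1)\pi$. The $r-1$ reflex angles other than the one at $b$ add up to at least $(r-1)\pi$. Hence
\[
2\pi\,\theta_T(b)+|x|+|p|+|q|\le2\pi.
\]
Thus $\theta_T(b)+\psi_T(b)\le\theta_T(b)+|x|/2\pi<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Lemma~\ref{l:bounds}, each term on the left side of \eqref{e:identity} is less than $1$. The number of these terms is the left side of \eqref{e:main}.

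On the right side of \eqref{e:identity} we have $H(T)\ge0$ and $\sum_{b\in W}\psi_T(b)\le|W|/2$. So each of its $\pt_W(A)$ terms is at least $i-\frac32|W|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:levels}]
Put $a=2i/3$ and $m=\lceil a\rceil$, and note that $m\le i$. Sum \eqref{e:main} over all $W$ of size $k$. Each set of size $k+1$ occurs $k+1$ times on the left, so
\[
(k+1)F_{k+1}(A)\ge\tfrac32(a-k)F_k(A).
\]
The factor $a-k$ is positive for $0\le k<m$, and $F_0(A)=\tr(A)$. Induction on $k$ gives \eqref{e:levels}.

Taylor's theorem shows that for each $y>0$ there is $\xi\in(0,y)$ with
\[
(1+y)^a=\sum_{k=0}^m\binom ak y^k+\binom a{m+1}(1+\xi)^{a-m-1}y^{m+1}.
\]
In the product $a(a-1)\cdots(a-m)$, the last factor is at most $0$ and all others are positive. So the remainder term is at most $0$. Taking $y=3/2$, we conclude that
\[
\pt(A)\ge\sum_{k=0}^mF_k(A)\ge\tr(A)\sum_{k=0}^m\binom ak\Bigl(\frac32\Bigr)^k
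\ge\Bigl(\frac52\Bigr)^a\tr(A).
\]
Finally, $1.84^3<6.25=(5/2)^2$, which gives the last inequality in \eqref{e:total}.
\end{proof}

\begin{remark}
Dividing \eqref{e:levels} by $\binom ik$ shows that the average of $\pt_W(A)$ over sets $W$ of size $k\le\lceil 2i/3\rceil$ is at least
\[
\tr(A)\prod_{j=0}^{k-1}\Bigl(1-\frac{j}{2(i-j)}\Bigr).
\]
For $k=o(\sqrt i)$ this is $(1-o(1))\tr(A)$, uniformly in $A$.
\end{remark}

\section{Random triangulations and plane graphs}\label{s:random}

We now specialize to $W=\varnothing$. Let $h=n-i$ be the number of vertices of the convex hull. By Euler's formula, each triangulation has $3i+2h-3$ edges, of which $3i+h-3$ are interior.

\begin{proof}[Proof of Corollary~\ref{c:flippable}]
An interior edge of a triangulation fails to be flippable exactly when its deletion creates a reflex angle, that is, when it is deletable. By Remark~\ref{r:maps}, the total number of such edges over all triangulations is $\sum_{v\in I}\pt_{\{v\}}(A)$. This is at least $i\tr(A)$ by Theorem~\ref{t:main}. So the expected number of flippable edges is at most $2i+h-3=n+i-3$.
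\end{proof}

Let $\pg(A)$ be the number of plane graphs on $A$. Razen and Welzl \cite{RW} proved that $\pg(A)\ge\sqrt8^{\,n-1}\tr(A)$. Inserting Corollary~\ref{c:flippable} into their argument gains a factor $\sqrt2$ for each interior point. When the convex hull has boundedly many vertices, this raises the base from $\sqrt8$ to $4$.

\begin{cor}
For every $A$, one has $\pg(A)\ge\sqrt2^{\,i}\sqrt8^{\,n-1}\tr(A)$.
\end{cor}

\begin{proof}
A small perturbation of $A$ changes neither count, so assume that no four points are cocircular. Call an edge of a triangulation $T$ \emph{bad} if it is flippable and the two angles opposite it add up to more than $\pi$. Let $\lambda(T)$ be the number of bad edges.

For each plane graph $G$ there is exactly one triangulation $T\supseteq G$ whose bad edges all lie in $G$. This is the constrained Delaunay triangulation of $G$ \cite{LL}. Therefore
\[
\pg(A)=\sum_{T\in\PT_\varnothing}2^{\,3i+2h-3-\lambda(T)}.
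\]

Exactly one of the two diagonals of a convex quadrilateral is bad. Flipping thus shows that the average of $\lambda(T)$ is half the average number of flippable edges. By Corollary~\ref{c:flippable}, it is at most $i+(h-3)/2$. Jensen's inequality now gives
\[
\pg(A)/\tr(A)\ge2^{\,2i+3(h-1)/2}=2^{\,i/2}\,2^{\,3(n-1)/2}.\qedhere
\]
\end{proof}

\section{Future Directions}\label{s:future}

The Angle Identity is exact for every $W$. Our results stop at $|W|=2i/3$ because of the estimate $\sum_{b\in W}\psi_T(b)\le|W|/2$. It is nearly tight only if almost every pointed interior vertex lies opposite a corner that is close to $\pi$ and belongs to a non-pointed vertex. We have not been able to show that this situation is atypical.

\begin{open}
Does some constant $\kappa<1/2$ satisfy
\[
\sum_{T\in\PT_W}\sum_{b\in W}\psi_T(b)\le\kappa\,|W|\pt_W(A)
\]
for all $A$ and $W$? What is the smallest such constant?
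\end{open}

Such a bound would extend the range of Theorem~\ref{t:levels} to $k\le i/(1+\kappa)$. No fixed positive $\kappa$ would reach $k=i$ for all $i$. A proof of Conjecture~\ref{c:bkps} along these lines needs an estimate that also tends to $0$ with the proportion of non-pointed vertices.

The following question may be easier, since it does not require control of the sets $W$ close to $I$.

\begin{open}
Let $c$ be the largest constant such that $\pt(A)\ge c^{\,i}\tr(A)$ for all $A$. Theorem~\ref{t:levels} and the double chain give $(5/2)^{2/3}\le c\le5/2$. Is $c\ge2$? Is $c=5/2$?
\end{open}

\end{document}
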